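\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\Eps}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Relaxation to ground states on star graphs]{Relaxation to ground states below the soliton level for the doubly nonlinear Schr\"odinger equation on star graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long--time dynamics of the Schr\"odinger equation on star graphs with two focusing subcritical nonlinearities, a standard one of power $p$ and a pointwise one of power $q$ at the vertex. Ground states are known to exist when the energy can be pushed below that of the soliton on the line. We find a dynamical counterpart of this criterion. Fix $\eps>0$, and let the mass be small enough if $q<\frac p2+1$, large enough if $q>\frac p2+1$. Then every $H^1$ solution with energy below $1+\eps$ times the (negative) soliton level converges, locally and up to a phase, to a single ground state. No symmetry, decay or closeness to a standing wave is required. The result holds for every $p\in(2,6)$ if $q<2+\sqrt2$, and for $p\in[3,6)$ if $2+\sqrt2<q<2+2\cos\frac\pi{12}\approx3.93$.
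\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the behaviour as $t\to+\infty$ of the solutions to
\begin{equation}\label{nls}
i\partial_tu=-u''-|u|^{p-2}u-|u|^{q-2}\delta_0u,\qquad p\in(2,6),\quad q\in(2,4),
\end{equation}
on the star graph $S_N$, which consists of $N\ge2$ half--lines joined at a vertex $0$. Functions in $H^1(S_N)$ are continuous at the vertex, and the delta term stands for the condition $\sum_ju_j'(0)=-|u(0)|^{q-2}u(0)$. The mass is $\mu=\|u\|_2^2$, the energy is
\[
F_{p,q}(u)=\frac12\int_{S_N}|u'|^2\,dx-\frac1p\int_{S_N}|u|^p\,dx-\frac1q|u(0)|^q,
\]
and a ground state is a function attaining the infimum $\F_{p,q}(\mu)$ of the energy at mass $\mu$. The corresponding level on the real line, with the standard nonlinearity only, is the energy of the soliton,
\[
\Eps(\mu)=-\theta_p\mu^{2\beta+1},\qquad\beta=\frac{p-2}{6-p},\quad\theta_p>0.
\]

By a \emph{solution} we mean a function $u\in L^\infty(\R^+;H^1)\cap W^{1,\infty}(\R^+;H^{-1})$ that satisfies \eqref{nls} in $H^{-1}$ and $F_{p,q}(u(t))\le F_{p,q}(u(0))$ for all $t$. Its mass is constant. The Galerkin method provides a solution for every datum in $H^1(S_N)$, and uniqueness plays no role here. We say that $u$ \emph{relaxes to a ground state} if there are a ground state $Q$, of some mass $\mu_\infty\in(0,\mu]$ and frequency $\omega$, and a real $C^1$ function $\theta$ such that, as $t\to+\infty$,
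\[
\theta'(t)\to\omega,\qquad e^{-i\theta(t)}u(t)\to Q\quad\text{weakly in }H^1(S_N)\text{ and locally uniformly}.
\]

\smallskip
The stationary problem is well understood. Adami, Boni and Dovetta \cite{ABD} showed that ground states exist as soon as some function of mass $\mu$ has energy at most $\Eps(\mu)$. For $N\ge3$ this happens below a critical mass if $q<\frac p2+1$, and above a critical mass if $q>\frac p2+1$. They also proved that all radial standing waves are orbitally stable. We refer to \cite{ACFN} for the linear delta and to \cite{BD} for general graphs.

Much less is known about the dynamics. Asymptotic stability on graphs was raised as a problem in \cite{N}. It has been obtained near standing waves, for special nonlinearities on star graphs \cite{LZ} and for small solitons on the line with a linear delta \cite{CM,MMS}. The cubic equation with a linear delta and even data is integrable \cite{DP}, and solitons far from the vertices of a Kirchhoff graph are studied in \cite{CN}. For the pointwise nonlinearity alone, asymptotic stability is proved in \cite{BKKS,KKS} and scattering in \cite{AFH,HKV}. Global attraction to standing waves was established by Komech and Komech \cite{KK} for the Klein--Gordon equation with a pointwise nonlinearity. The survey \cite{KKo} lists two obstacles to going further: the unbounded spectral gap of the Schr\"odinger equation, and nonlinearities acting at every point. Equation \eqref{nls} has both.

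Our first theorem shows that the comparison with the soliton level, which decides the existence of ground states, also governs the flow. Throughout, we assume that
\begin{equation}\label{range}
q<2+\sqrt2,\qquad\text{or}\qquad p\ge3\ \text{ and }\ 2+\sqrt2<q<2+2\cos\tfrac\pi{12}.
\end{equation}

\begin{theorem}\label{thm1}
Assume \eqref{range} and $q\ne\frac p2+1$. For every $\eps>0$ there exists $\mu_\eps>0$ with the following property. Suppose that
\begin{itemize}
\item[(i)] $q<\frac p2+1$ and $\mu\le\mu_\eps$, or
\item[(ii)] $q>\frac p2+1$ and $\mu\ge\mu_\eps$.
\end{itemize}
Then every solution of mass $\mu>0$ such that
\begin{equation}\label{below}
F_{p,q}(u(0))\le(1+\eps)\,\Eps(\mu)
\end{equation}
relaxes to a ground state. Moreover,
\begin{equation}\label{trapped}
\frac{\mu_\infty}{\mu}\ge\frac{\Eps(\mu)-F_{p,q}(u(0))}{\Eps(\mu)-\F_{p,q}(\mu)}.
\end{equation}
\end{theorem}

In both regimes $\F_{p,q}(\mu)/\Eps(\mu)\to+\infty$, because $\F_{p,q}(\mu)\le-c\mu^{q/(4-q)}$. Hence \eqref{below} holds near the ground state, which is therefore asymptotically stable in the energy space. But \eqref{below} allows much more. For instance, almost all the mass may sit in a soliton on a half--line, with a small bump at the vertex. For such data the standard nonlinearity provides most of the energy and cannot be treated as a perturbation. The level $\Eps(\mu)$ is the natural barrier, since it is the infimum of the energy among functions that vanish at the vertex.

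The mechanism is a competition between two lengths. The vertex acts as a well that binds at distance $|u(t,0)|^{2-q}$. The standard nonlinearity cannot bind below the width $\mu^{-\beta}$ of the soliton. Relaxation takes place when the first length stays much shorter than the second, whatever the mass.

\begin{theorem}\label{thm2}
Assume \eqref{range}. For every $C_0>0$ there exists $K>0$ such that every solution, of any mass $\mu>0$, satisfying
\begin{equation}\label{H}
\|u'(t)\|_2^2\le C_0|u(t,0)|^q,\qquad|u(t,0)|^{q-2}\ge K\mu^\beta\qquad\text{for all }t\ge0
\end{equation}
relaxes to a ground state.
\end{theorem}

The constant $K$ does not depend on the range of $|u(t,0)|$, which may span arbitrarily many scales. This uniformity is what allows us to approach the soliton level in Theorem \ref{thm1}.

The proof follows the compactness and rigidity strategy of Martel and Merle \cite{MM}. We use a weighted virial estimate of the type introduced by Kowalczyk, Martel and Mu\~noz \cite{KMM} (see also \cite{CM}), arranged so that it holds far from standing waves and only uses the mass to control the half--lines. Its error term is removed through a Liouville theorem for the pointwise problem with infinite mass. We prove the latter by continuation to complex times, concluding with the Titchmarsh theorem as in \cite{KK}. Changes of scale are handled by an exterior energy estimate, in the spirit of \cite{DKM,T}. Finally, for $q>2+\sqrt2$ the linearized operator has an internal mode \cite{BKKS,KKS}. It is damped by the Fermi golden rule of \cite{S,SW}, which we verify exactly.

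Some questions remain open. We do not treat the exponents outside \eqref{range} or the endpoint $\eps=0$, our constants are not explicit, and we do not describe the mass that leaves the vertex.

\medskip
Section \ref{sec:prel} collects some tools, and Section \ref{sec:lim} studies the equation with the pointwise nonlinearity only. Section \ref{sec:vir} contains the virial estimate. The theorems are proved in Section \ref{sec:main} for $q<2+\sqrt2$, and in Section \ref{sec:mode} in the remaining case.

\smallskip
\textbf{Notation.} We set $\alpha=p-2$, $\sigma=\frac{q-2}2$, $f(z)=|z|^\alpha z$ and $g(z)=|z|^{2\sigma}z$. The letter $x$ also denotes the distance from the vertex. Derivatives with respect to complex parameters are real--linear maps. Unless otherwise stated, constants depend only on $p,q,N,C_0$.

\section{Preliminaries}\label{sec:prel}

\subsection{Scaling and stationary states}
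For $\gamma\ge0$ consider
\begin{equation}\label{nlsg}
i\partial_tu+u''+\gamma f(u)+g(u)\delta_0=0.
\end{equation}
The scaling $u\mapsto\lambda^{-1}u(\lambda^{-4\sigma}t,\lambda^{-2\sigma}x)$ replaces $\gamma$ with $\gamma\lambda^{\alpha-4\sigma}$. Put
\[
h(t)=|u(t,0)|,\qquad b=(\gamma\mu^{\alpha/2})^{2/(4-\alpha)}.
\]
We call a solution of \eqref{nlsg} with $\gamma,\mu>0$ \emph{$K$--admissible} if $\|u'\|_2^2\le C_0h^q$ and $h^{2\sigma}\ge Kb$ at all times. This notion is scale invariant, and it reduces to \eqref{H} for $\gamma=1$. From $h^2\le2\|u\|_2\|u'\|_2$ and the Cauchy--Schwarz inequality we get
\begin{equation}\label{adm}
h^{4-q}\le4C_0\mu,\qquad\gamma h^{\alpha-4\sigma}\le CK^{\frac\alpha2-2},\qquad|u|\le Ch(1+h^{2\sigma}x)^{1/2}.
\end{equation}

For $a\in\C\setminus\{0\}$ let
\[
\kappa=\frac{|a|^{2\sigma}}N,\qquad\tau=\frac{2\gamma|a|^\alpha}{p\kappa^2},\qquad\omega=\kappa^2(1+\tau).
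\]
The radial stationary state with value $a$ at the vertex has frequency $\omega$ and is given by
\[
Q_a(x)=a\,\Theta_\tau(\kappa x),\qquad\Theta_\tau(y)=\Big[\cosh\big(\tfrac\alpha2\sqrt{1+\tau}\,y\big)+\tfrac1{\sqrt{1+\tau}}\sinh\big(\tfrac\alpha2\sqrt{1+\tau}\,y\big)\Big]^{-2/\alpha}.
\]
For $\tau\le1$ one has $|Q_a|\le|a|e^{-\kappa x}$, $|Q_a'|\le2\kappa|Q_a|$ and $|\partial_aQ_a|\le Ce^{-\kappa x/2}$. For $\gamma=0$,
\begin{equation}\label{Q0}
Q_a=ae^{-\kappa x},\qquad\|Q_a\|_2^2=\tfrac{N^2}2|a|^{4-q},\qquad\|Q_a'\|_2^2=\tfrac12|a|^q.
\end{equation}
For $\gamma=1$ we use three facts from \cite[Sections 2--3]{ABD}.
\begin{itemize}
\item[(A1)] $F_{p,q}(w)+\frac1q|w(0)|^q\ge\Eps(\|w\|_2^2)$ for every $w\in H^1(S_N)$.
\item[(A2)] The mass of $Q_a$ is strictly increasing in $\omega$, hence in $|a|$.
\item[(A3)] If $F_{p,q}(Q_a)\le\Eps(\|Q_a\|_2^2)$, then $Q_a$ is a ground state.
\end{itemize}

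\subsection{A weighted inequality and the virial identity}
The first lemma is a version of an estimate in \cite{KMM}, with the mass in place of the uniform norm.

\begin{lemma}\label{lem:w}
For every $\eta\in H^1(\R^+)$ and $A>0$,
\[
\int_0^\infty e^{-x/A}|\eta|^p\,dx\le CA^{2-\frac\alpha2}\|\eta\|_2^\alpha\,\|(e^{-x/2A}\eta)'\|_2^2.
\]
\end{lemma}

\begin{proof}
By scaling, let $A=1$. With $w=e^{-x/2}\eta$, the left--hand side is $\int e^{\alpha x/2}|w|^p$. On $[k,k+1]$ let $m_k=\min|w|$, $d_k=\|w'\|_2$ and $w_k=|w|-m_k$. Both $m_k$ and $\|w_k\|_2$ are at most $e^{-k/2}\|\eta\|_2$. Since $w_k$ vanishes somewhere, $\|w_k\|_2\le d_k$ and $\|w_k\|_\infty^2\le2\|w_k\|_2d_k$. As $\alpha<4$,
\[
\int_k^{k+1}w_k^p\le C\|w_k\|_2^{2+\frac\alpha2}d_k^{\frac\alpha2}\le Ce^{-\alpha k/2}\|\eta\|_2^\alpha d_k^2 .
\]
It remains to sum $z_k=e^{\alpha k/2}m_k^p\le\|\eta\|_2^\alpha m_k^2$. Choose $\delta>0$ with $(1-\delta)^p=e^{-\alpha/4}$. If $d_k+d_{k+1}\le\delta m_k$, then $m_{k+1}\ge(1-\delta)m_k$, so that $z_k\le e^{-\alpha/4}z_{k+1}$. In every case, therefore,
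\[
z_k\le e^{-\alpha/4}z_{k+1}+\delta^{-2}\|\eta\|_2^\alpha(d_k+d_{k+1})^2 .
\]
Since $\sum z_k<\infty$, summing over $k$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:id}
Let $\phi$ be smooth and bounded with its derivatives, with $\phi(0)=0$ and $\phi'(0)=1$. Let $\eta\in L^\infty_tH^1\cap W_t^{1,\infty}H^{-1}$ solve $i\partial_t\eta+\eta''+S+\mathsf s\,\delta_0=0$, with $S\in L_t^\infty L^2$ and $\mathsf s\in L_t^\infty$. Then
\[
\frac d{dt}\int\phi\im(\bar\eta\eta')=2\int\phi'|\eta'|^2+\int\phi''\re(\bar\eta\eta')-\re\big(\bar{\mathsf s}\,\eta(0)\big)-\re\int\bar S(2\phi\eta'+\phi'\eta).
\]
If $\phi$ has compact support, local bounds suffice.
\end{lemma}

\begin{proof}
Let $\Phi_s$ be the flow of $\phi\,\partial_x$ on each half--line. The operators $T_s\eta=(\Phi_s')^{1/2}\eta\circ\Phi_s$ are unitary in $L^2$ and preserve $H^1(S_N)$. Hence $X_s=(T_s-T_{-s})/s$ is skew--adjoint, and the equation gives
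\[
\frac12\frac d{dt}\im\int\bar\eta X_s\eta=\re\int\bar\eta'(X_s\eta)'-\re\big(\bar{\mathsf s}\,X_s\eta(0)\big)-\re\int\bar SX_s\eta .
\]
As $s\to0$, $X_s\eta\to2\phi\eta'+\phi'\eta$ in $L^2$ and $X_s\eta(0)\to\eta(0)$. In the first term on the right we use $(T_s\eta)'=\Phi_s'T_s(\eta')+\frac{\Phi_s''}{2\Phi_s'}T_s\eta$ and $\re\int\bar\eta'X_s(\eta')=0$, and pass to the limit.
\end{proof}

\section{The equation with the pointwise nonlinearity only}\label{sec:lim}

In this section $\gamma=0$ and $q\in(2,4)$. A \emph{limit solution} on an interval $J$ is a continuous function $v$ on $J\times S_N$ that solves \eqref{nlsg} against compactly supported test functions, and such that $v_0(t):=v(t,0)$ and $\|v'(t)\|_2$ are bounded on $J$. Its mass may be infinite.

The difference $v(t)-v(t')$ is $O(|t-t'|)$ in $H^{-1}$ and has bounded derivative in $L^2$. Thus it belongs to $H^1$, and by interpolation
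\begin{equation}\label{hol}
\|v(t)-v(t')\|_\infty\le C|t-t'|^{1/4}\qquad\text{for }|t-t'|\le1,
\end{equation}
with $C$ depending on the two bounds. So uniformly bounded families of limit solutions are compact for locally uniform convergence.

\begin{lemma}\label{lem:en}
For a limit solution, $\frac12\|v'\|_2^2-\frac1q|v_0|^q$ is almost everywhere constant.
\end{lemma}

\begin{proof}
The average of $v$ over the half--lines, extended evenly, solves the free equation on $\R$ with source $-\frac2Ng(v_0)\delta_0$. By Duhamel's formula from a time $s$, the function $v_0$ is the sum of two terms. The first is the trace of a free wave with derivative in $L^2$, which is in $H^{3/4}_{loc}$ by Plancherel's theorem. The second is a multiple of $\int_s^tg(v_0(t'))(t-t')^{-1/2}dt'$, which is locally $C^{3/4}$ for $t>s$ by \eqref{hol}. So $v_0\in H^{2/3}_{loc}$ in the interior of $J$.

Let a superscript $\eps$ denote mollification in time. Testing the mollified equation with $\partial_tv^\eps\in H^1$ gives
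\[
\frac d{dt}\Big(\frac12\|(v^\eps)'\|_2^2-\frac1q|v_0^\eps|^q\Big)=\re\Big[\big(g(v_0)^\eps-g(v_0^\eps)\big)\overline{\partial_tv_0^\eps}\Big].
\]
The two factors on the right are $O(\eps^{2/3})$ and $O(\eps^{-1/3})$ in $L^2_{loc}$.
\end{proof}

The spectrum of a bounded function of $t$ is the support of its Fourier transform, normalized so that $e^{i\omega t}$ has spectrum $\{\omega\}$. A limit solution on $\R$ is \emph{nonradiating} if $v(\cdot,x)$ has spectrum in $[0,\infty)$ for every $x\in S_N$.

\begin{lemma}\label{lem:rad}
\begin{itemize}
\item[(i)] If $v$ is a limit solution on $\R$ and $|t_n|\to\infty$, every limit of $v(t_n+\cdot)$ is nonradiating.
\item[(ii)] Let $v_n$ be uniformly bounded limit solutions on $[t_n^-,t_n^+]$, with $t_n^\pm\to\pm\infty$, converging to $v$. If both sequences $v_n'(t_n^\pm)$ are precompact in $L^2$, then $v$ is nonradiating.
\item[(iii)] If $v$ is a limit solution on $[t^-,t^+]$, then for all $t\in[t^-,t^+]$ and $R>0$
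\[
\|v'(t)\|_{L^2(x>R)}\le C\big(\|v'(t^-)\|_2+\|v'(t^+)\|_2+R^{-1/2}\sup|v_0|\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We work on one half--line. For $m\in C_c^\infty(0,\infty)$ let $\vartheta(t,x)=\int_0^\infty m(k)e^{-ik^2t}\cos kx\,dk$, so that $\|\vartheta(t)\|_2=C\|m\|_2$. Testing the equation with $\vartheta'$, which vanishes at $0$, we find
\begin{equation}\label{green}
\Big[\int_0^\infty v'\bar\vartheta\,dx+v_0(t)\bar\vartheta(t,0)\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}v_0(t)\,\partial_t\bar\vartheta(t,0)\,dt .
\end{equation}
The same identity holds with the origin moved to any point of the half--line. The functions $\partial_t\vartheta(\cdot,0)$ are exactly those with Fourier transform in $C_c^\infty(-\infty,0)$.

Letting $t_1\to-\infty$ and $t_2\to+\infty$ shows that the Fourier transform of $v(\cdot,x)$ is in $L^2_{loc}(-\infty,0)$. Then (i) follows from the Riemann--Lebesgue lemma. For (ii), apply \eqref{green} to $v_n$ on $[t_n^-,t_n^+]$, and use that $\vartheta(t)\rightharpoonup0$ and $\vartheta(t,0)\to0$ as $|t|\to\infty$.

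For (iii), let $t=0$ and $\zeta\in C_c^\infty(R,\infty)$, and put $\hat\zeta(k)=\int\zeta e^{-ikx}dx$. Let $\vartheta_\pm$ correspond to $m(k)=\hat\zeta(\pm k)/\pi$, for which \eqref{green} holds by approximation. Then $\vartheta_++\vartheta_-=\zeta$ at $t=0$. For $t\ge0$, rotating the contour gives
\[
\vartheta_+(t,0)=\frac{e^{-i\pi/4}}\pi\int_0^\infty\hat\zeta(\rho e^{-i\pi/4})e^{-\rho^2t}d\rho,\qquad|\hat\zeta(\rho e^{-i\pi/4})|\le\rho^{-1/2}e^{-\rho R/\sqrt2}\|\zeta\|_2 .
\]
So the supremum and the total variation of $\vartheta_+(\cdot,0)$ on $[0,\infty)$ are at most $CR^{-1/2}\|\zeta\|_2$. The same holds for $\vartheta_-$ on $(-\infty,0]$. Applying \eqref{green} to $\vartheta_+$ on $[0,t^+]$ and to $\vartheta_-$ on $[t^-,0]$ bounds $\int v'(0,x)\bar\zeta\,dx$ as required.
\end{proof}

\begin{proposition}\label{prop:liou}
A nonradiating limit solution is either zero or a standing wave $e^{i\omega t}Q_a$.
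\end{proposition}

\begin{proof}
\emph{Step 1. Complex times.} The Poisson integral in $t$ extends $v(\cdot,x)$ holomorphically to the upper half--plane $\C^+$, with $|v(z,x)|\le C(1+\sqrt x)$. By the equation, the Poisson integral $G$ of $g(v_0)/N$ equals $-\frac1N\sum_jv_j'(z,0)$ and is holomorphic as well.

For fixed $t$, on each half--line, $Y(s,x)=\overline{v(t-is,x)}$ solves the heat equation for $s<0$. It is the heat potential of its boundary values. Indeed, the difference, extended oddly, is an ancient caloric function growing sublinearly in $x$, hence zero. In particular $v_0\equiv0$ implies $v\equiv0$, and we assume from now on that $v_0\not\equiv0$. Setting $y(z)=\overline{v_0(\bar z)}$ and differentiating the heat potential at $x=0$, we obtain for $\im z<0$
\begin{equation}\label{half}
\mathcal Dy(z):=\frac1{2\sqrt\pi}\int_0^\infty\frac{y(z)-y(z-ir)}{r^{3/2}}\,dr=\overline{G(\bar z)}.
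\end{equation}

The function $V=G/v_0$ is meromorphic in $\C^+$. The set of real $t$ with $v_0(t)\ne0$ is open and has full measure, and there $NV=|v_0|^{2\sigma}$. Near such points, $(NV)^{1/\sigma}/v_0$ continues $y$ analytically across the real axis, and $Vy$ continues the right--hand side of \eqref{half}. Call a vertical line \emph{regular} if it crosses the axis at such a point and avoids the zeros of $v_0G$. Regular lines are dense. The continuation proceeds along each of them, and on their upper part
\begin{equation}\label{cont}
\mathcal Dy=Vy,\qquad N|V|=|v_0y|^\sigma .
\end{equation}
Write $y(s)$ for $y(t+is)$. The kernel $s_+^{-1/2}-(s-d)_+^{-1/2}$ has $L^1$ norm $4\sqrt d$, and the half derivative $\mathcal D$ maps it to $\sqrt\pi(\delta_0-\delta_d)$. Therefore, on regular lines,
\begin{equation}\label{inv}
|y(s)-y(s-d)|\le4\sqrt d\,\sup_{s'\le s}|\mathcal Dy(s')|.
\end{equation}

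\emph{Step 2. $V$ has no poles.} Below the axis $\mathcal Dy$ is bounded, and above it $|\mathcal Dy|\le C|y|^{1+\sigma}$. By \eqref{inv} and a continuity argument, $y$ is bounded in a strip $0\le\im z\le s_0$.

The modulus $|y|=|NV|^{1/\sigma}/|v_0|$ is single--valued in $\C^+$. Near any point $z_0$ it is comparable to $|z-z_0|^{-n}$ for some real $n$. Suppose that $n>0$ at some $z_0$, which we choose to be the lowest such point on its vertical line. Let $z=z_0+\eps$ lie on a regular line. Then $|y|\le C\eps^{-n}$ on the half--line below $z$ and on the disc of radius $\eps/2$ about $z$. Cauchy's estimate gives $|\mathcal Dy(z)|\le C\eps^{-n-1/2}$, that is, $|V(z)|\le C\eps^{-1/2}$. So $z_0$ is not a pole of $V$.

It follows that $V$ is bounded near the vertical segment joining $z_0$ to the axis. Thus \eqref{cont} and \eqref{inv}, with $d$ small and independent of $\eps$, bound $y(z)$ uniformly in $\eps$. This contradicts $n>0$. Hence $|y|$ is locally bounded, and so is $V$ by \eqref{cont}.

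\emph{Step 3. $V$ is constant.} The function $V$ is bounded near the real axis and has real boundary values, so it is entire by reflection. In both half--planes it is a quotient of bounded holomorphic functions. By Krein's theorem \cite[Lecture 16]{L} it has exponential type. Being real and bounded on $\R$, it has a spectrum whose convex hull is an interval $[-\nu,\nu]$.

Let $\omega_0$ be the minimum of the spectrum of $v_0$. By the Titchmarsh convolution theorem, the minimum of the spectrum of $G=Vv_0$ is $\omega_0-\nu$. On the other hand $|v_0(z)|\le Ce^{-\omega_0\im z}$, and by \eqref{half} the same bound holds for $G$. So $\nu=0$, and $V$ is a constant $\kappa>0$. Now $\partial_xY+\kappa Y$ vanishes at $x=0$, hence identically by the uniqueness used in Step 1. This gives $v=ae^{i\kappa^2t-\kappa x}$ with $|a|^{2\sigma}=N\kappa$.
\end{proof}

The next result says that the amplitude at the vertex cannot rise by a large factor and then fall back.

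\begin{proposition}\label{prop:peak}
There exists $\Lambda_0\ge1$ such that every limit solution on $[t^-,t^+]$ with $\|v'\|_2^2\le C_0|v_0|^q$ satisfies
\[
\max|v_0|\le\Lambda_0\max\{|v_0(t^-)|,|v_0(t^+)|\}.
\]
\end{proposition}

\begin{proof}
Otherwise, after scaling and translating, there are such solutions $v_n$ with $\max_t|v_n(t,0)|=|v_n(0,0)|=1$ and $v_n(t_n^\pm,0)\to0$. Then $\|v_n'(t_n^\pm)\|_2\to0$. By \eqref{hol} and scaling, the amplitude needs a time at least $c\rho^{-4\sigma}$ to move between $\rho$ and $2\rho$, so $t_n^\pm\to\pm\infty$. By Lemma \ref{lem:rad}(ii) and Proposition \ref{prop:liou}, a subsequence converges to $e^{i\omega t}Q_a$ with $|a|=1$.

Lemmas \ref{lem:en} and \ref{lem:rad}(iii) give, uniformly for almost every $t\in[0,1]$,
\[
\|v_n'(t)\|_2^2\ge\frac2q-o(1),\qquad\|v_n'(t)\|_{L^2(x>R)}^2\le\frac CR+o(1).
\]
Apply Lemma \ref{lem:id} with $\phi$ compactly supported, $\phi(x)=x$ on $[0,R]$, and $|\phi'|,|\phi''|\le1$:
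\[
\Big[\int\phi\im(\bar v_nv_n')\Big]_0^1\ge\frac4q-1-\frac CR+\int_0^1\!\!\int\phi''\re(\bar v_nv_n')-o(1).
\]
As $n\to\infty$, the left--hand side vanishes and the last integral has a limit of size $O(e^{-2R/N})$. Since $q<4$, this is impossible for large $R$.
\end{proof}

\section{A virial estimate far from standing waves}\label{sec:vir}

In this section and the next, $q<2+\sqrt2$, that is, $2\sigma<\sqrt2$. Let $u$ be $K$--admissible, with $K$ large.

\subsection{The decomposition}
Fix $\varphi\in C_c^\infty(0,1)$ with $\varphi\ge0$ and $\int\varphi=1$. For a small $\ell>0$ let $\varphi_a(x)=\frac\kappa\ell\varphi(\frac{\kappa x}\ell)$ on the first half--line, and $\varphi_a=0$ elsewhere. On the disc $|a-u(t,0)|\le h/2$ the parameter $\tau$ is small by \eqref{adm}. There the bound $\|u'\|_2^2\le C_0h^q$ shows that $\Psi(a)=\int(u-Q_a)\varphi_a$ satisfies
\[
\Psi(a)=u(t,0)-a+O(\sqrt\ell\,h),\qquad\partial_a\Psi=-\mathrm{Id}+O(\sqrt\ell).
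\]
We fix $\ell$ so small that $\Psi$ has a unique zero $a(t)$ in this disc. It is of class $C^1$ by the implicit function theorem. Set
\[
Q=Q_{a(t)},\qquad\eta=u-Q,\qquad\NN=f(u)-f(Q),\qquad r=\dot a-i\omega a .
\]
The function $\eta$ need not be small. It solves
\begin{equation}\label{eta}
i\partial_t\eta+\eta''+\gamma\NN+i\,\partial_aQ[r]+\big(g(u)-g(Q)\big)\delta_0=0,\qquad\int\eta\varphi_a=0 .
\end{equation}
Let $c=\frac14\min\{1,\alpha\}$, $A=c_1/b$ with $c_1>0$ small, and $\phi(x)=A(1-e^{-x/A})$. Define
\[
B=\kappa\sup_{S_N}e^{-c\kappa x}|\eta|^2,\qquad D=\|(e^{-x/2A}\eta)'\|_2^2,\qquad I=\int\phi\im(\bar\eta\eta'),
\]
\[
\MM=\mu-\|\eta\|_2^2=\|Q\|_2^2+2\re\int\bar Q\eta .
\]
Thus $B$ measures $\eta$ at the scale of the vertex, and $D$ at the much larger scale of the soliton. Under scaling, $B$ and $D$ behave like $h^q$, while $I$, $\MM$ and $\int D\,dt$ behave like $h^{4-q}$.

\begin{lemma}\label{lem:vir}
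There are $c_1,C_1>0$ such that, for all large $K$,
\[
B\le C_1\min\{h^q,D\},\qquad|r|^2\le C_1\kappa^3B,\qquad|\dot\MM|\le C_1B,\qquad\dot I\ge D-C_1B .
\]
\end{lemma}

\begin{proof}
Once $c_1$ is fixed, $A^{-1}\le c\kappa/2$ for large $K$. By \eqref{adm}, $|\eta|\le Ch(1+\kappa x)^{1/2}$ and $\|\eta\|_2^2\le C\mu$. The function $w=e^{-x/2A}\eta$ has a vanishing weighted average on $(0,\ell/\kappa)$, so $|w(x)|^2\le C(x+\kappa^{-1})D$. This proves the first bound. Differentiating $\int\eta\varphi_a=0$ gives $\partial_a\Psi[r]=-i\int(\eta\varphi_a''+\gamma\NN\varphi_a)$, whence the second.

Next we claim that
\begin{equation}\label{point}
\gamma\Big(|Q|^\alpha|\eta|^2+x|Q'|\,|\NN-f'(Q)\eta|+|\im(\bar\eta\NN)|\Big)\le C\kappa^2e^{-2c\kappa x}|\eta|^2 .
\end{equation}
Note that $\im(\bar\eta\NN)=(|u|^\alpha-|Q|^\alpha)\im(\bar\eta Q)$. Where $|\eta|\le|Q|/2$, both this term and $|Q|\,|\NN-f'(Q)\eta|$ are $O(|Q|^\alpha|\eta|^2)$. Elsewhere they are bounded by $C|Q||\eta|^{1+\alpha}\le C|Q|^{4c}|\eta|^{\alpha-4c}|\eta|^2$. The claim follows from the pointwise bounds on $Q$ and $\eta$, and from $\gamma h^\alpha\le C\kappa^2$. Testing \eqref{eta} with $\eta$ and taking imaginary parts now gives $|\dot\MM|\le CB$.

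Finally we apply Lemma \ref{lem:id}. An integration by parts shows that
\[
2\int\phi'|\eta'|^2+\int\phi''\re(\bar\eta\eta')=2D-\frac N{2A}|\eta(0)|^2\ge2D-CB .
\]
The vertex term is $O(B)$. The source $\partial_aQ[r]$ is bounded by $C\kappa^{3/2}B^{1/2}e^{-2c\kappa x}$, so it contributes at most $C(BD)^{1/2}\le\frac12D+CB$.

For the remaining term, let $P=\frac1p|u|^p-\frac1p|Q|^p-\re(\overline{f(Q)}\eta)$. Then
\[
P'=\re(\bar\NN\eta')+\re\big(\overline{(\NN-f'(Q)\eta)}\,Q'\big),\qquad|P|+|\NN\eta|\le C(|Q|^\alpha|\eta|^2+|\eta|^p).
\]
Integrating by parts, and using \eqref{point} and Lemma \ref{lem:w}, we obtain
\[
\gamma\Big|\re\int\bar\NN(2\phi\eta'+\phi'\eta)\Big|\le CB+C\gamma\int e^{-x/A}|\eta|^p\le CB+C(Ab)^{2-\frac\alpha2}D .
\]
For small $c_1=Ab$ the last term is at most $D/2$.
\end{proof}

We will repeatedly use the following \emph{compactness property}. Let $u_n$ be time translates of $K_n$--admissible solutions, with $K_n\to\infty$ and $\Lambda^{-1}\le h_n\le\Lambda$ on intervals $J_n\to J$. Then $\gamma_n\to0$ and $A_n\to\infty$. On $J_n$, the functions $u_n$ are bounded in $H^1_{loc}$ and $\partial_tu_n$ in $H^{-1}_{loc}$. So a subsequence converges locally uniformly to a limit solution $v$ on $J$ with $\|v'\|_2^2\le C_0|v_0|^q$.

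The quantities $a,\eta,B,D$ make sense for $v$, with $\gamma=0$ and $D=\|\eta'\|_2^2$. By uniqueness of the zero of $\Psi$, we have $a_n\to a$ and $B_n\to B$ locally uniformly, while $D\le\liminf D_n$. The functions $B_n$ are uniformly equicontinuous on $J_n$. Finally, $B\equiv0$ if $v$ is a standing wave.

\subsection{The linearized problem}
For $\gamma=0$, $\kappa=1$ and $a>0$, the linearized equation in the rotating frame is $\partial_t\zeta=\LL\zeta$, where
\[
\LL\zeta=i\Big(\zeta''-\zeta+N\big((1+\sigma)\zeta+\sigma\bar\zeta\big)\delta_0\Big).
\]
Let $X$ be the real Hilbert space of continuous functions with $\zeta'\in L^2$, with $\|\zeta\|_X^2=|\zeta(0)|^2+\|\zeta'\|_2^2$. The range of $\partial_aQ_a$ is
\[
\TT=\{(\rho-2\sigma x\re\rho)e^{-x}:\rho\in\C\}.
\]
It is invariant under $\LL$, which is nilpotent on it. Let $\Pi$ be the projection along $\TT$ onto $\{\int\zeta\varphi_a=0\}$. It also acts on $H^{-1}_{loc}$.

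\begin{lemma}\label{lem:lin}
For every $\eps>0$ there is $C_\eps$ such that, if $\zeta=\Pi\zeta\in L^2(-2T,2T;X)$ solves $\partial_t\zeta=\Pi\LL\zeta+i\mathsf k(t)\delta_0$, then
\[
\int_{-T}^T\sup_{S_N}e^{-cx}|\zeta|^2\,dt\le\Big(\eps+\frac{C_\eps}{T^2}\Big)\int_{-2T}^{2T}\|\zeta\|_X^2\,dt+C_\eps\int_{-2T}^{2T}|\mathsf k|^2\,dt .
\]
\end{lemma}

\begin{proof}
We write the elements of the complexification $X_\C$ as pairs $Z=(Z_+,Z_-)$, standing for $(\zeta,\bar\zeta)$. We first show that
\begin{equation}\label{spec}
\lambda\in\R,\quad Z\in X_\C,\quad(i\lambda-\LL)Z\in\TT_\C\quad\Longrightarrow\quad Z\in\TT_\C .
\end{equation}
If $\lambda\ne0$, say $\lambda>0$, we may subtract an element of $\TT_\C$ and assume $\LL Z=i\lambda Z$. This reads
\[
Z_\pm''=(1\pm\lambda)Z_\pm,\qquad-\frac1N\sum_jZ_{\pm,j}'(0)=(1+\sigma)Z_\pm(0)+\sigma Z_\mp(0).
\]
If $\lambda>1$, then $Z_-=0$, and the vertex condition for $Z_-$ forces $Z_+=0$. If $\lambda\le1$, then $Z_\pm=Z_\pm(0)e^{-\sqrt{1\pm\lambda}\,x}$, and the vertex conditions have determinant
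\begin{equation}\label{det}
\tfrac12(\Sigma-2)(\Sigma-2\sigma),\qquad\Sigma=\sqrt{1+\lambda}+\sqrt{1-\lambda}\in[\sqrt2,2).
\end{equation}
It does not vanish, because $2\sigma<\sqrt2$.

If $\lambda=0$, we may consider $\zeta\in X$ with $\LL\zeta=(\rho-2\sigma x\re\rho)e^{-x}$. Integrating the real part against $e^{-x}$ gives $(1-\sigma)\re\rho=0$. Then $\zeta=(\zeta(0)+dx)e^{-x}$ with $d$ real, and the vertex condition gives $d=-2\sigma\re\zeta(0)$. This proves \eqref{spec}.

The norm $\|Z\|_*^2=\int e^{-x}|Z|^2$ is compact on $X_\C$. We deduce that, uniformly in $\lambda\in\R$,
\[
Z=\Pi Z,\quad(i\lambda-\Pi\LL)Z=Y+\mathbf k\delta_0\quad\Longrightarrow\quad\|Z\|_*\le\eps\|Z\|_X+C_\eps(\|Y\|_X+|\mathbf k|).
\]
Otherwise there would be $Z_n$ bounded in $X_\C$, with $\|Z_n\|_*=1$ and $Y_n,\mathbf k_n\to0$, converging weakly to some $Z=\Pi Z\ne0$. Since $\lambda_nZ_n$ is bounded in $H^{-1}_{loc}$, the sequence $\lambda_n$ is bounded, and the limit contradicts \eqref{spec}.

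Apply this estimate to the Fourier transform of $\chi(t/T)\zeta$, where $\chi\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. By Plancherel's theorem we get the lemma with $\|\zeta\|_*^2$ on the left. It remains to note that $\sup e^{-cx}|\zeta|^2\le\eps\|\zeta\|_X^2+C_\eps\|\zeta\|_*^2$.
\end{proof}

\subsection{Removing the error term}

\begin{proposition}\label{prop:obs}
For all $\Lambda>1$ and $\eps>0$ there is $T>0$ such that, for all large $K$, the following holds. If $u$ is $K$--admissible and $\Lambda^{-1}\le h\le\Lambda$ on $[t^-,t^+]$, then
\[
\int_{[t^-+T,\,t^+-T]}B\,dt\le\eps\int_{t^-}^{t^+}D\,dt .
\]
\end{proposition}

\begin{proof}
All intervals below are contained in $[t^-,t^+]$.

\emph{Step 1. There are $T_1,\delta>0$ such that, for large $K$, if $B\le\delta$ on $[t-2T_1,t+2T_1]$, then}
\[
\int_{t-T_1}^{t+T_1}B\le\eps\int_{t-2T_1}^{t+2T_1}D .
\]
Fix $T_1$, and suppose that this fails at $t=0$ along a sequence with $K_n\to\infty$ and $\delta_n\to0$. Let $\rho_n^2=\int_{-2T_1}^{2T_1}D_n>0$. By Lemma \ref{lem:vir}, up to subsequences, $a_n(t)\to ae^{i\omega t}$ and $r_n/\rho_n$ is bounded in $L^2$.

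By \eqref{eta}, $\eta_n/\rho_n$ is bounded in $L^2_tH^1_{loc}$ and its time derivative in $L^2_tH^{-1}_{loc}$. By the Aubin--Lions lemma it converges in $L^2_tL^\infty_{loc}$ to some $e^{i\omega t}\zeta$, with $\int\|\zeta'\|_2^2\,dt\le1$. The exponential weight controls the tails, so $\int_{-T_1}^{T_1}\kappa\sup e^{-c\kappa x}|\zeta|^2\,dt\ge\eps$.

We normalize $\kappa=1$ and $a>0$, which changes $T_1$ by a factor controlled by $\Lambda$. Since $\gamma_n\to0$ and $\eta_n(t,0)\to0$ uniformly, \eqref{eta} yields $\zeta=\Pi\zeta$ and $\partial_t\zeta=\Pi\LL\zeta$. Moreover $\|\zeta\|_X\le C\|\zeta'\|_2$. This contradicts Lemma \ref{lem:lin} if $T_1$ was chosen large.

\emph{Step 2. There is $T_2$ such that, for large $K$, if $B(t)\ge\delta$ and $[t-T_2,t+T_2]\subset[t^-,t^+]$, then}
\[
\int_{t-s}^{t+s}B\le\eps\int_{t-s}^{t+s}D\qquad\text{\emph{for some }}s\in[3T_1,T_2].
\]
Otherwise compactness gives a limit solution $v$ on $\R$ with $\Lambda^{-1}\le|v_0|\le\Lambda$, $B(0)\ge\delta$, and
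\[
\eps\int_{-s}^sD\le\int_{-s}^sB\qquad\text{for all }s\ge3T_1 .
\]
By Lemma \ref{lem:rad}(i) and Proposition \ref{prop:liou}, $B(t)\to0$ as $|t|\to\infty$. Hence $D$ has zero mean, and $D(t_n^\pm)\to0$ along some $t_n^\pm\to\pm\infty$. The sequences $v'(t_n^\pm)$ are then precompact in $L^2$. By Lemma \ref{lem:rad}(ii) and Proposition \ref{prop:liou}, $v$ is a standing wave, against $B(0)\ge\delta$.

\emph{Step 3.} Let $T=T_2+2T_1$. Every point of $[t^-+T,t^+-T]$ either is the centre of an interval $(t-T_1,t+T_1)$ as in Step 1, or lies in an open interval as in Step 2. Extract a finite subcover of multiplicity at most $2$. The doubles of the selected intervals of the first kind have multiplicity at most $6$. Summing gives the claim with $8\eps$ in place of $\eps$.
\end{proof}

\section{Proof of Theorems \ref{thm1}--\ref{thm2}}\label{sec:main}

Proposition \ref{prop:obs} loses a fixed amount each time the amplitude changes scale. The next lemma shows that a rise followed by a fall more than compensates for this loss. We fix
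\[
\Lambda_1=\Lambda_0\Big(\frac4{4-q}\Big)^{1/q},\qquad\Lambda=4\Lambda_1 .
\]

\begin{lemma}\label{lem:peak}
Let $M>0$, and let $u$ be $K$--admissible with $K$ large in terms of $M$. Suppose that $\Lambda^{-2}\le h\le\Lambda$ on $[t^-,t^+]$, that $h(t^\pm)=\Lambda^{-1}$, and that $h=1$ at some time in between. Then $\int_{t^-}^{t^+}D\ge M$.
\end{lemma}

\begin{proof}
Suppose that $\int D_n<M$ along a sequence with $K_n\to\infty$. If the lengths of the intervals stay bounded along a subsequence, the limit contradicts Proposition \ref{prop:peak}. So they diverge.

Translating $t_n^-$ to $0$, we get a limit solution $v$ on $[0,\infty)$ with $|v_0(0)|=\Lambda^{-1}$ and $\int_0^\infty D\le M$. Its energy, in the sense of Lemma \ref{lem:en}, is at least $-\Lambda^{-q}/q$. Choose $s_k\to\infty$ at which the energy has this constant value and $D(s_k)\to0$. By \eqref{Q0},
\[
\Big(\frac1q-\frac14\Big)\limsup_k|v_0(s_k)|^q\le\frac{\Lambda^{-q}}q .
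\]
Proposition \ref{prop:peak} on $[0,s_k]$ then gives $|v_0|\le\Lambda_1/\Lambda=\frac14$ on $[0,\infty)$. The same argument applies at the right endpoint. Hence, for every fixed $T$ and for large $n$, we have $h_n\le\frac12$ within distance $T$ of $t_n^\pm$.

Given $\eps>0$, take $T$ from Proposition \ref{prop:obs}, with $\Lambda^2$ in place of $\Lambda$. On the remaining middle interval $\int B_n\le\eps M$. There $\MM_n$ varies by at most $C_1\eps M$. By equicontinuity, $\sup B_n$ on this interval is as small as we wish if $\eps$ is small. So $\MM_n$ is as close as we wish to $\frac{N^2}2h_n^{4-q}$, for small $\eps$ and large $n$. It follows that $h_n\le\frac34$ on the middle interval too, and $h_n$ never equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} for $q<2+\sqrt2$]
Along the given solution $I$ is bounded, and $h$ lies between two positive constants. Apply Proposition \ref{prop:obs} with $\eps=1/(2C_1)$. Together with Lemma \ref{lem:vir} and scaling, it gives a constant $C_2$, independent of $K$, such that
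\begin{equation}\label{mono}
I(t^+)-I(t^-)\ge\frac12\int_{t^-}^{t^+}D-C_2\lambda^{4-q}\qquad\text{if }\lambda/\Lambda\le h\le\Lambda\lambda\text{ on }[t^-,t^+].
\end{equation}
Let $C_3=2/(1-\Lambda^{q-4})$ and $M=2C_2C_3+2$, and take $K$ so large that Lemma \ref{lem:peak} applies.

\emph{Step 1. The amplitude settles at one scale.} Let $t_0=0$, and let $t_{i+1}$ be the first time after $t_i$ at which $h=\Lambda^{\pm1}h(t_i)$. Suppose that this sequence is infinite, and put $m_i=h(t_i)^{4-q}$. Call $i$ a \emph{peak} if $h(t_{i\pm1})=h(t_i)/\Lambda$.

Monotone runs of $(m_i)$ are geometric and have bounded length. So there are infinitely many peaks, and
\[
\sum_{i\le n}m_i\le C_3\sum_{i\le n,\ i\text{ peak}}m_i+O(1)\qquad\text{as }n\to\infty .
\]
For a peak, Lemma \ref{lem:peak} and scaling give $\int_{t_{i-1}}^{t_{i+1}}D\ge Mm_i$, and these intervals do not overlap. Summing \eqref{mono} over the intervals $[t_i,t_{i+1}]$, we find
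\[
I(t_{n+1})\ge\sum_{i\le n,\ i\text{ peak}}m_i-O(1)\to+\infty,
\]
which is impossible.

\emph{Step 2. Convergence.} By Step 1, \eqref{mono} holds with $t^-$ equal to the last $t_i$ and any $t^+>t^-$. So $D$ is integrable on $\R^+$, and so is $B$. Since $B$ is uniformly continuous, $B(t)\to0$. Thus $\eta\to0$ locally uniformly and $r\to0$.

By Lemma \ref{lem:vir}, $\MM(t)$ has a limit, and then $\|Q_{a(t)}\|_2^2$ has the same limit. By (A2), $|a(t)|$ tends to some $a_\infty>0$. Writing $a=|a|e^{i\theta}$, we obtain $\theta'\to\omega(a_\infty)$ and $e^{-i\theta}u\to Q_{a_\infty}$, locally uniformly and weakly in $H^1$. In particular $\mu_\infty=\|Q_{a_\infty}\|_2^2\le\mu$.

Finally, $\tau$ is small for large $K$. Therefore \eqref{Q0} and \eqref{H} give
\[
F_{p,q}(Q_{a_\infty})\le-\frac12\Big(\frac1q-\frac14\Big)a_\infty^q,\qquad|\Eps(\mu_\infty)|\le\theta_p\mu_\infty\mu^{2\beta}\le CK^{-2}a_\infty^q .
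\]
By (A3), $Q_{a_\infty}$ is a ground state.
\end{proof}

The following deduction from Theorem \ref{thm2} is valid in the whole range \eqref{range}.

\begin{proof}[Proof of Theorem \ref{thm1}]
By (A1) and \eqref{below}, $h^q\ge q\eps\theta_p\mu^{2\beta+1}$ at all times. The Gagliardo--Nirenberg and Young inequalities give $\frac1p\|u\|_p^p\le\frac14\|u'\|_2^2+C\mu^{2\beta+1}$. Since the energy is negative, $\|u'\|_2^2\le C_0h^q$ with $C_0$ depending on $\eps$ but not on $\mu$. Moreover
\[
\frac{h^{q-2}}{\mu^\beta}\ge c_\eps\,\mu^{\frac{2(2q-p-2)}{q(6-p)}} .
\]
The right--hand side diverges as $\mu\to0$ in case (i), and as $\mu\to\infty$ in case (ii). So \eqref{H} holds for a suitable $\mu_\eps$, and $u$ relaxes to a ground state $Q$.

The weak convergence, the Brezis--Lieb lemma and (A1) yield
\[
F_{p,q}(Q)+\Eps(\mu-\mu_\infty)\le F_{p,q}(u(0)).
\]
Let $s=\mu_\infty/\mu$. Then $\F_{p,q}(\mu)\le F_{p,q}(Q/\sqrt s)\le F_{p,q}(Q)/s$ and $\Eps(\mu-\mu_\infty)\ge(1-s)\Eps(\mu)$. These three inequalities give \eqref{trapped}.
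\end{proof}

\section{Proof of Theorem \ref{thm2} in the presence of the internal mode}\label{sec:mode}

Now let $\alpha\ge1$ and $\frac1{\sqrt2}<\sigma<\cos\frac\pi{12}$. The determinant \eqref{det} vanishes at $\lambda=\nu:=2\sigma\sqrt{1-\sigma^2}\in(\frac12,1)$. With $k=\sqrt{1-\nu}$ and $l=\sqrt{1+\nu}$, so that $k+l=2\sigma$, the eigenfunction is
\[
\Xi^+=(1+l)e^{-lx},\qquad\Xi^-=-(1+k)e^{-kx}.
\]
We include this mode in the decomposition and prove Lemma \ref{lem:vir} and Proposition \ref{prop:obs} again.

\medskip
\emph{Step 1. The spectrum.} Since $kl\ne1$, we have $\int\big((\Xi^+)^2-(\Xi^-)^2\big)\ne0$. Pairing with $(\Xi^+,-\Xi^-)$ shows that $(i\nu-\LL)Z=(\Xi^+,\Xi^-)$ has no solution in $X_\C$, so the eigenvalue $i\nu$ is algebraically simple. We enlarge $\TT$ by the functions $\Xi[z]=z\Xi^++\bar z\Xi^-$, $z\in\C$. Then \eqref{spec} holds again. So does Lemma \ref{lem:lin}, for any projection $\Pi$ with kernel $\TT$ defined by test functions supported away from the vertex.

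For small $\tau$, the linearization at $Q_a$ in the variable $\kappa x$ differs from $\LL$ by a bounded potential, smooth in $\tau$ and vanishing at $\tau=0$. We apply the implicit function theorem to real radial functions with a small exponential weight. It continues $(\nu,\Xi^\pm)$ to a smooth family $(\nu_\tau,\Xi_\tau^\pm)$, decaying exponentially with its derivatives. Set
\[
U_{a,z}(x)=a\big(\Theta_\tau+\Xi_\tau[z]\big)(\kappa x).
\]
Suppose that $\dot a=i\omega a$ and $\dot z=i\nu_\tau\kappa^2z$. Since $f'$ is locally Lipschitz, $U_{a,z}$ then solves \eqref{nlsg} up to an error
\begin{equation}\label{res}
O\big(\tau\kappa^2|a||z|^2e^{-2c\kappa x}\big)+O\big(\kappa|a||z|^2\big)\delta_0,
\end{equation}
after decreasing the constant $c$.

\medskip
\emph{Step 2. The decomposition.} Let $a^0$ be the parameter defined in Section \ref{sec:vir}. Choose a real--linear map $\mathsf z_\tau$ into $\C$, smooth in $\tau$ and given by test functions supported in $(0,\ell)$ on the first half--line. We require that it vanish on the range of $\partial_aQ_a$ (for $a>0$, in the variable $\kappa x$) and send $\Xi_\tau[z]$ to $z$. This is possible by linear independence. Let $\chi:\C\to\C$ be smooth, compactly supported, uniformly small, and equal to the identity near $0$. Put
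\[
z=\chi\Big(\mathsf z_\tau\big[(u-Q_{a^0})(\cdot/\kappa)/a^0\big]\Big),
\]
where $\kappa$ and $\tau$ are those of $a^0$. Then define $a$ by $\int(u-U_{a,z})\varphi_a=0$, exactly as before. From now on
\[
\eta=u-U_{a,z},\qquad B=\kappa\sup e^{-c\kappa x}|\eta|^2+h^q|z|^4,\qquad D=\|(e^{-x/2A}\eta)'\|_2^2+h^q|z|^4,
\]
and $I$ and $\MM=\mu-\|\eta\|_2^2$ are defined with this $\eta$.

Normalize $h=1$ at the time under consideration. The map $\pi(u)=(a,z)$ is a smooth function of the restriction of $u$ to a bounded interval, in the uniform norm, with uniformly bounded derivatives. By construction, $\pi(U_{a,z})-(a,z)$ vanishes to second order at $z=0$. Moreover
\[
\frac d{dt}\pi(u)=\pi'(u)\big[i(u''+\gamma f(u))\big],
\]
where the derivatives in $x$ fall on test functions. So the right--hand side is bounded and locally Lipschitz in $u$. At $u=U_{a,z}$ it equals $(i\omega a,i\nu_\tau\kappa^2z)+O(|z|^2)$, by \eqref{res}. Undoing the normalization, we obtain
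\begin{equation}\label{mod}
|\dot a-i\omega a|^2+h^2|\dot z-i\nu_\tau\kappa^2z|^2\le C\kappa^3B .
\end{equation}

Consequently $\eta$ solves \eqref{eta} with $U_{a,z}$ in place of $Q$. The term $i\partial_aQ[r]$ is replaced by a source of size
\[
O(\kappa^{3/2}B^{1/2}e^{-2c\kappa x})+O(\kappa^{1/2}B^{1/2})\delta_0 .
\]
Also \eqref{point} holds for $U_{a,z}$, because $|\NN-f'(U)\eta|\le C(|U|+|\eta|)^{\alpha-1}|\eta|^2$ and $U,U'$ decay exponentially. These are the only bounds used in the proof of Lemma \ref{lem:vir}. The lemma therefore remains true, the new term in $D$ being absorbed by $C_1B$.

The compactness property, Steps 2--3 of Proposition \ref{prop:obs} and Section \ref{sec:main} carry over, since $z$ is small whenever $B$ or $D$ is. It only remains to prove Step 1 of Proposition \ref{prop:obs}.

\medskip
\emph{Step 3. The limit equation.} We argue by contradiction as before, with the same normalization, and write $T$ for the rescaled $T_1$. Now $z_n\to0$ uniformly. By \eqref{mod}, $z_n^2/\rho_n\to Ze^{2i\nu t}$ uniformly, for some $Z\in\C$. Let $\Pi$ be the projection along $\TT$ onto the kernel of $\pi'(Q_a)$. Since $\pi(u)-\pi(U_{a,z})=O(|z|^2)$, the limit $\zeta$ satisfies $\|\zeta-\Pi\zeta\|_X\le C|Z|$.

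In the equation for $\eta_n/\rho_n$, the modulation terms converge to an element of $\TT$, and the first error in \eqref{res} disappears with $\gamma_n$. Hence
\[
\partial_t\Pi\zeta=\Pi\LL\Pi\zeta+i\mathsf k(t)\delta_0 .
\]
Here $\mathsf k$ is the quadratic part in $z$ of $g(a+a\Xi[z](0))$, with $z^2$ replaced by $Ze^{2i\nu t}$ and $|z|^2$ by $|Z|$. We claim that
\begin{equation}\label{fgr}
T|Z|^2\le o(1)\int_{-2T}^{2T}\|\Pi\zeta\|_X^2\,dt\qquad\text{as }T\to\infty,
\end{equation}
uniformly over such solutions. We also have $\|\Pi\zeta\|_X\le C(\|\zeta'\|_2+|Z|)$. So \eqref{fgr} and Lemma \ref{lem:lin} show that $\int_{-T}^T(\sup e^{-cx}|\zeta|^2+|Z|^2)$ is an arbitrarily small fraction of $\int_{-2T}^{2T}(\|\zeta'\|_2^2+|Z|^2)$ for large $T$. This is the desired contradiction.

\medskip
\emph{Step 4. The Fermi golden rule.} Suppose that \eqref{fgr} fails along a sequence $T\to\infty$. Average the complexified equation against $(aZT)^{-1}\chi_0(t/T)e^{-2i\nu t}$, where $\chi_0\in C_c^\infty(-2,2)$ has integral $1$, and pass to a weak limit. Since $2i\nu-\LL$ is invertible on $\TT_\C$, we can correct the limit by an element of $\TT_\C$.

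We obtain $(W_+,W_-)\in X_\C$ with $W_\pm''=(1\pm2\nu)W_\pm$, such that the functions $u_\pm=e^{-x}+z\Xi^\pm+z^2W_\pm$ satisfy
\[
-\frac1N\sum_ju_{\pm,j}'(0)=V(z)\,u_\pm(0)+O(z^3),\qquad V(z):=\big(u_+(0)u_-(0)\big)^\sigma=1+\nu z+V_2z^2+O(z^3).
\]
As $2\nu>1$, necessarily $W_-=0$ and $W_+=we^{-l_2x}$, with $l_2=\sqrt{1+2\nu}$. The coefficients of $z^2$ in the two vertex conditions and in $\log V$ give
\[
V_2=\nu(1+k),\qquad(l_2-1)w=V_2+\nu(1+l),\qquad V_2-\frac{\nu^2}2=\sigma(w-2-2\sigma).
\]
The first two relations yield $w=(1+\sigma)(1+l_2)$. Using $2\sigma(1+\sigma)=(1+k)(1+l)$, the third becomes
\[
(1+k)(1+l_2)=2(1+l).
\]
For $\Gamma(s)=\log(1+\sqrt{1+s})$, this says that $\Gamma(-\nu)+\Gamma(2\nu)=\Gamma(0)+\Gamma(\nu)$. That is impossible, because $\Gamma$ is strictly concave. This proves \eqref{fgr} and completes the proof of Theorem \ref{thm2}.\qed

\end{document}
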